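\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\renewcommand{\P}{\mathsf{P}}
\newcommand{\EP}{\mathsf{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\wc}{\Rightarrow}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bTh}{\boldsymbol{\Theta}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\title{When the Tail Chain Determines the Tails of a Markov Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

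\begin{abstract}
Let the rescaled transition kernel of a non-negative Markov chain converge to the law of a multiplier $\xi$. Joint regular variation of the chain is usually derived from two further hypotheses: a regularity condition on non-extreme states, and regular variation of the marginal tails. We determine when each can be removed. For stationary chains with tail index $\alpha$, the first can be omitted exactly when $\P[\xi=0]=0$ or $\EP\xi^\alpha=1$, and we identify all limits that occur without it. If $\EP\xi^\alpha=1$ and $\log\xi$ is non-arithmetic, a moment bound of order greater than $\alpha$ on the jumps removes both hypotheses, with no rate of convergence required of the kernel. No weaker uniform tail bound on the jumps suffices.
\end{abstract}

\maketitle

\section{Introduction}

Suppose the ratio of the next state of a Markov chain to its current state has a limit law $G$ as the current state grows. After a large value, such a chain resembles a multiplicative random walk with steps $\xi\sim G$, the \emph{tail chain} of Smith \cite{smith} and Perfekt \cite{perfekt}. Segers \cite{segers07} used this to prove joint regular variation of stationary chains. Resnick and Zeber \cite[Theorem 5.1]{RZ} showed, without stationarity, that the part of the path preceding the first non-extreme state is jointly regularly varying if and only if its marginal tails are. Their result passes to the complete chain if $G(\{0\})=0$, if the kernel $K$ satisfies $K(t,\{0\})\to G(\{0\})$, or under a \emph{regularity condition} forbidding jumps from non-extreme to extreme states.

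Two hypotheses are thus added to the kernel limit, one on the non-extreme states and one on the marginal tails. Both are retained in the extensions to $\R^d$ by Janssen and Segers \cite{JS} and to trees by Segers \cite{segers20}. Without the first, the tail chain can be the wrong limit \cite[Example 7.5]{segers07}, \cite[Example 6.2]{RZ}, and some chains that return to extreme states are analysed in \cite{PSTB}. The second is commonly checked by the renewal theory of Kesten \cite{kesten} and Goldie \cite{goldie}, which requires the chain to approach its limit sufficiently fast.

We determine how far each hypothesis is needed. Theorem \ref{thm:marg} gives a necessary and sufficient condition, in terms of $G$ and the marginal tail constants, for marginal regular variation to imply joint regular variation. For stationary chains of index $\alpha$ it reads: $G(\{0\})=0$ or $\EP\xi^\alpha=1$. In every other case there is a uniformly ergodic chain with an exact Pareto tail which is not jointly regularly varying. We also describe all limits that can replace the tail chain, both given a large initial state (Theorem \ref{thm:renewal}) and in stationarity (Theorem \ref{thm:tailmeas}).

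We then turn to the marginal hypothesis. For non-arithmetic $G$, and under a moment bound of some order $\beta>\alpha$ on the jumps, Theorem \ref{thm:kernel} shows that a stationary chain with unbounded support is jointly regularly varying with index $\alpha$ if and only if $\EP\xi^\alpha=1$. It assumes no regularity condition, rate of convergence, irreducibility or monotonicity. Theorem \ref{thm:sharp} shows that, among uniform tail bounds on the jumps, exactly those of power order greater than $\alpha$ give this conclusion.

\subsection{Notation and Conventions}

Throughout, $\bX=(X_0,X_1,\dots)$ is a homogeneous Markov chain on $[0,\infty)$ with kernel $K$, and $\P_x$ refers to the start $X_0=x$. As in \cite{RZ}, for a distribution $G$ on $[0,\infty)$ we write $K\in D(G)$ if $K(t,t\,\cdot)\wc G$ as $t\to\infty$. The regularity condition, which we never assume, is that $K(tu_t,t\,\cdot)\wc\epsilon_0$ whenever $u_t\to0$; here $\epsilon_x$ is the unit mass at $x$. Numbered results of \cite{RZ} refer to its arXiv version.

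Let $\xi,\xi_1,\xi_2,\dots$ be iid with law $G$, and put $p=G(\{0\})$, $T_0=1$ and $T_n=\xi_1\cdots\xi_n$. We call $G$ \emph{non-arithmetic} if the law of $\log\xi$ on $\{\xi>0\}$ is not concentrated on $d\Z$ for any $d>0$. We abbreviate $x_{i:j}=(x_i,\dots,x_j)$ and $\E_m=[0,\infty]^{m+1}\setminus\{0\}$, and $\nu_\alpha$ is the measure on $(0,\infty]$ with $\nu_\alpha(x,\infty]=x^{-\alpha}$. The class of regularly varying functions of index $\rho$ is $\RV_\rho$; see \cite{BGT}. Whenever the tail $\Fb(t)=\P[X_0>t]$ appears, it is assumed positive for all $t$. Technical lemmas are collected in Section \ref{sec:lem}.

\section{Limits Conditional on the Initial State}

If $p>0$, the condition $K\in D(G)$ does not say what happens after the chain drops to a state of lower order. Resnick and Zeber propose to model this by a \emph{boundary distribution} $H$, from which the tail chain restarts after hitting $0$, and ask about choices other than $H=\epsilon_0$. The limits that occur have a different form, because a non-extreme state can remember the last extreme one.

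\begin{defn}
A \emph{return law for $G$} is the law of a pair $(N,Y)$ with values in $(\{1,2,\dots\}\times(0,\infty))\cup\{(\infty,0)\}$ such that $Y\ind{N=1}\sim G$. Given iid copies $(N_i,Y_i)$, the associated \emph{renewal tail chain} $\bTh$ has $\Theta_0=1$, $\Theta_n=Y_1\cdots Y_k$ if $n=N_1+\dots+N_k$, and $\Theta_n=0$ at all other times.
\end{defn}

The usual tail chain $\bT$ is the case $N\in\{1,\infty\}$.

\begin{thm}\label{thm:renewal}
A process $\bTh$ on $[0,\infty)$ is the finite-dimensional limit of $t^{-1}\bX$ under $\P_t$, for some $K\in D(G)$, if and only if it has the law of the renewal tail chain of a return law for $G$.
\end{thm}

\begin{proof}
Suppose $\bTh$ is such a limit. Lemma \ref{lem:step}, with $L$ the law of $\Theta_{1:r}$, gives $\EP f(\Theta_{0:j+r})=\EP f^*(\Theta_{0:j})$ for all $j$, $r$ and all $f$ as in the lemma. These functions determine a measure on $\{0<x_j<\infty\}$. Hence, given $\Theta_{0:j}$ with $\Theta_j>0$, the process $(\Theta_{j+n}/\Theta_j)_{n\ge0}$ has the law of $\bTh$. Apply this at the successive times at which $\bTh$ is positive, decomposing according to their values. The gaps between these times and the ratios of the corresponding states form iid pairs, up to the first infinite gap. Their law is a return law for $G$ since $\Theta_1\sim G$.

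Conversely, fix a return law. For $y>1$ put $d(0,y)=y$ and $d(n,y)=(n+1-1/y)^{-1}\in(0,1)$ for $n\geq 1$; the map $d$ is injective. From $x>1$, draw $(N,Y)$ and move to $d(N-1,xY)$ if $xY>1$, and to $0$ otherwise. From $d(n,y)$ with $n\ge1$, move to $d(n-1,y)$. From any other state, move to $0$. Build $\bX$, started at $t$, and $\bTh$ from the same pairs. For each $n$, almost surely $|X_n-t\Theta_n|\le1$ for all large $t$. This gives the convergence, and $n=1$ gives $K\in D(G)$.
\end{proof}

\begin{rmk}
The limit of $t^{-1}\bX$ under $\P_{tu}$ is then $u\bTh$. If $p>0$ and this were, for every $u>0$, the tail chain with boundary distribution $H$ started at $u$, then $H$ would be the law of $u\Theta_2$ given $\Theta_1=0$ for every $u$. This forces $H=\epsilon_0$, so no other boundary distribution occurs in this way.
\end{rmk}

\section{Joint Tail Convergence without the Regularity Condition}

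Let $K\in D(G)$ and $m\ge1$. Assume that for some $\alpha>0$ and finite constants $c_0=1,c_1,\dots,c_m$,
\begin{equation}\label{eq:marg}
\frac{\P[X_j>tx]}{\Fb(t)}\longrightarrow c_jx^{-\alpha}\qquad(t\to\infty),\quad x>0,\ 0\le j\le m.
\end{equation}
Put $\nu^{(t)}=\P[t^{-1}X_{0:m}\in\cdot\,]/\Fb(t)$. The vector $X_{0:m}$ is \emph{jointly regularly varying} if $\nu^{(t)}$ converges vaguely on $\E_m$, and $\bX$ is so if this holds for every $m$. Write
\[
\theta=\EP\xi^\alpha,\qquad a_0=1,\qquad a_j=c_j-\theta c_{j-1}\quad(1\le j\le m).
\]

\subsection{Limit Points}

By \eqref{eq:marg}, every sequence $t_n\to\infty$ has a subsequence along which $\nu^{(t)}$ converges vaguely. Each limit point $\nu$ has $j$th marginal $c_j\nu_\alpha$ on $(0,\infty]$, so it does not charge points with an infinite coordinate.

The next result identifies $a_j$ as the mass of large values at time $j$ which come from non-extreme states. For stationary chains satisfying the regularity condition, this reading of $1-\theta$ appears in the backward tail chain of \cite{segers07}.

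\begin{prop}\label{prop:step}
Every limit point $\nu$ satisfies, for $0\le j<m$ and measurable $f\ge0$,
\begin{equation}\label{eq:step}
\int_{\{x_j>0\}}f(x_{0:j+1})\,d\nu=\int_{\{x_j>0\}}\EP f(x_{0:j},x_j\xi)\,d\nu .
\end{equation}
Moreover $\theta<\infty$, and for $1\le j\le m$ we have $a_j\ge0$ and
\begin{equation}\label{eq:entry}
\nu(x_{j-1}=0,\ x_j\in\cdot\,)=a_j\nu_\alpha\quad\text{on }(0,\infty).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:step} with $r=1$ and $L=G$. Regarded as functions on $\E_m$, both $f$ and $f^*$ are continuous with compact support, and the error is $o(\Fb(t))$ by \eqref{eq:marg}. This proves \eqref{eq:step} for a class of functions that determines measures on $\{0<x_j<\infty\}$. In particular,
\[
\nu(x_{j-1}>0,\ x_j>x)=c_{j-1}\int\P[u\xi>x]\,\nu_\alpha(du)=c_{j-1}\theta x^{-\alpha}.
\]
The left side is at most $c_jx^{-\alpha}$. Taking $j=1$ shows $\theta<\infty$, and subtraction gives \eqref{eq:entry}.
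\end{proof}

The limit predicted by the tail chain starts a single excursion at time $j$ with weight $a_j$:
\[
\nu^*=\sum_{j=0}^m a_j\int\P\big[(0,\dots,0,uT_0,\dots,uT_{m-j})\in\cdot\,\big]\,\nu_\alpha(du),
\]
with $j$ leading zeros. Let $R_{ik}$ be the set of $x\in\E_m$ with $x_i>0$, $x_k>0$ and $x_j=0$ for some $i<j<k$, and let $R=\bigcup_{i,k}R_{ik}$ be the set of returning paths. Whether $\nu^*$ is the correct limit can be decided from the pairwise tail dependence coefficients.

\begin{prop}\label{prop:chi}
A limit point $\nu$ equals $\nu^*$ if and only if $\nu(R)=0$. Furthermore, $\nu^{(t)}\to\nu^*$ if and only if
\begin{equation}\label{eq:chi}
\frac{\P[X_i>t,\,X_k>t]}{\Fb(t)}\longrightarrow c_i\,\EP(1\wedge T_{k-i}^\alpha),\qquad 0\le i,\quad i+2\le k\le m.
\end{equation}
\end{prop}

\begin{proof}
Clearly $\nu^*(R)=0$. Suppose $\nu(R)=0$, and partition $\E_m$ according to the first index $j$ with $x_j>0$. For $j\geq1$, the $j$th cell agrees outside $R$ with $\{x_{j-1}=0,x_j>0\}$. So on each cell $x_j$ is distributed as $a_j\nu_\alpha$, by \eqref{eq:entry} when $j\ge1$. By \eqref{eq:step} the path is then multiplied by independent copies of $\xi$ until it hits $0$, and outside $R$ it stays there. Thus $\nu=\nu^*$.

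For any limit point and $\eta>0$, iterating \eqref{eq:step} gives
\[
\nu(x_i>\eta,\,x_k>\eta)=\eta^{-\alpha}c_i\,\EP(1\wedge T^\alpha_{k-i})+\nu\big(R_{ik}\cap\{x_i>\eta,\,x_k>\eta\}\big).
\]
The set on the left is a continuity set, since the marginals have no atoms in $(0,\infty]$. Hence convergence to $\nu^*$ implies \eqref{eq:chi}. Conversely, \eqref{eq:chi} at level $\eta t$ shows that the last term vanishes for every limit point and every $\eta$. Let $\eta\downarrow0$.
\end{proof}

\subsection{When the Marginal Tails Suffice}

The case $p=0$ of the following theorem is in \cite{RZ}. The second alternative in (b), and the converse, complete that result.

\begin{thm}\label{thm:marg}
Fix $G$, $\alpha>0$, $m\ge1$ and finite constants $c_0=1,c_1,\dots,c_m$ with $c_j\ge\theta c_{j-1}$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every chain with $K\in D(G)$ satisfying \eqref{eq:marg}, $X_{0:m}$ is jointly regularly varying.
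\item[(b)] Either $G(\{0\})=0$, or $c_j=c_{j-1}\,\EP\xi^\alpha$ for $j=2,\dots,m$.
\end{enumerate}
In this case the limit measure is $\nu^*$.
\end{thm}

\begin{proof}
Assume (b), and let $\nu$ be a limit point. If $p=0$, then $\nu(x_j>0,x_{j+1}=0)=0$ for all $j$ by \eqref{eq:step}. Otherwise $\nu(x_{j-1}=0,x_j>0)=0$ for all $j\ge2$ by \eqref{eq:entry}. In both cases $\nu(R)=0$, so $\nu=\nu^*$.

Now suppose $p>0$ and $a_k>0$ for some $2\le k\le m$. With $\omega_0=1\wedge a_k$, let
\begin{equation}\label{eq:omega}
\omega(u)=\frac{\omega_0}{2}(1+\cos\log u),\qquad
\Omega(t)=t^\alpha\int_t^\infty\omega\,d\nu_\alpha=\frac{\omega_0}{2}\Big(1+\operatorname{Re}\frac{\alpha t^{\mathrm i}}{\alpha-\mathrm i}\Big).
\end{equation}
The function $\Omega$ has no limit at infinity. Take $(J,U)$ in $\{0,\dots,m\}\times(1,\infty)$, independent of $(\xi_n)$, with
\[
\P[J=j,\,U\in du]=c^{-1}\big(a_j-p\,\omega(u)\ind{j=k}\big)\nu_\alpha(du),
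\]
where $c$ is the normalizing constant. Set $Z_n=0$ for $n<J$, $Z_J=U$, and $Z_{n+1}=Z_n\xi_{n+1}$ for $n\ge J$, with one exception. If $J=0$ and $\xi_1=0$, then with probability $\omega(U)$ we set $Z_k=U$ instead of $0$, and continue multiplicatively from there.

These returns exactly replace the mass removed from $\{J=k\}$. Hence, for $n\le m$ and $t\ge1$,
\begin{align*}
c\,t^\alpha\,\P[Z_n>t]&=\sum_{j=0}^n a_j\,\EP(t^\alpha\wedge T_{n-j}^\alpha)\longrightarrow\sum_{j=0}^na_j\theta^{n-j}=c_n,\\
c\,t^\alpha\,\P[Z_0>t,\,Z_k>t]&=\EP(1\wedge T_k^\alpha)+p\,\Omega(t).
\end{align*}
The histories $W_n=Z_{0:n}$ form a homogeneous Markov chain on $\bigsqcup_n[0,\infty)^{n+1}$. Whenever the last coordinate $z(W_n)=Z_n$ is positive, the next one is obtained by multiplying it by an independent copy of $\xi$. Lemma \ref{lem:code} yields a chain with $K\in D(G)$ and $|X_n-Z_n|\le1$. It satisfies \eqref{eq:marg}, while $\P[X_k>t\mid X_0>t]$ has no limit. So (a) fails.
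\end{proof}

For a stationary chain all $c_j$ equal $1$, and Proposition \ref{prop:step} forces $\theta\le1$.

\begin{cor}\label{cor:stat}
Fix $G$ and $\alpha>0$ with $\EP\xi^\alpha\le1$. Every stationary chain with $K\in D(G)$ and $\Fb\in\RV_{-\alpha}$ is jointly regularly varying if and only if $G(\{0\})=0$ or $\EP\xi^\alpha=1$.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:marg}. For necessity, Example \ref{ex:osc} constructs a stationary counterexample whenever $p>0$ and $\theta<1$.
\end{proof}

\subsection{The Possible Tail Measures}

When $p>0$ and $\theta<1$, a stationary chain may also be jointly regularly varying with a limit other than $\nu^*$. We describe these limits using tail measures \cite{DHS,PS}, which are equivalent to the tail processes of Basrak and Segers \cite{BS}. A \emph{tail measure} of index $\alpha$ is a shift-invariant Borel measure $\mu$ on $[0,\infty)^\Z$ with $\mu(\{0\})=0$, $\mu(x_0>1)=1$ and $\mu(c\,\cdot)=c^{-\alpha}\mu$ for $c>0$. A stationary process has tail measure $\mu$ if, for every $m$, $\nu^{(t)}$ converges to $\mu(x_{0:m}\in\cdot\,)$ on $\E_m$.

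It turns out that \eqref{eq:step} is the only constraint imposed by the Markov structure.

\begin{thm}\label{thm:tailmeas}
A tail measure $\mu$ belongs to some stationary chain with $K\in D(G)$ if and only if, under the probability measure $\mu(\,\cdot\cap\{x_0>1\})$, the ratio $x_1/x_0$ has law $G$ and is independent of $(x_j)_{j\le0}$.
\end{thm}

\begin{proof}
Necessity follows from \eqref{eq:step} and shift invariance, letting the length of the past increase.

For sufficiency, let $w_n(x)=(x_{n+j})_{j\le0}$ be the past at time $n$, and let $A$ be the set of pasts with $\sup_{k\ge0}2^{-k}x_{-k}>1$. The measure $\sigma=\mu(w_0\in A\cap\cdot\,)$ has total mass $M$ with $1\le M\le\sum_k2^{-k\alpha}<\infty$. Let $Q_0$ be a regular conditional distribution of $w_1$ given $w_0$ on $\{w_0\in A\}$. By hypothesis we may choose $Q_0$ so that it appends $x_0\xi$ to every past with $x_0>1$. Put $\lambda=\mu(w_0\notin A,\ w_1\in A\cap\cdot\,)$. Shift invariance gives
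\begin{equation}\label{eq:balance}
\sigma Q_0+\lambda=\sigma\quad\text{on }A .
\end{equation}

Define a kernel $Q$ on $A\cup\{\partial\}$, where $\partial$ is an extra state. From $A$, follow $Q_0$, but replace any state outside $A$ by $\partial$. From $\partial$, enter $A$ according to the subprobability measure $\lambda/M$, and otherwise stay put. By \eqref{eq:balance} and conservation of mass, $(\sigma+M\epsilon_\partial)/(2M)$ is stationary for $Q$. Let $(W_n)$ be the stationary chain and $Z_n=z(W_n)$, where $z$ is the last coordinate of a past and $z(\partial)=0$.

Since $w_n$ determines $w_0,\dots,w_{n-1}$, the sequence $(w_n)$ is Markov under $\mu$, with kernel $Q_0$ on $A$. So on $A^{m+1}$, the law of $W_{0:m}$ is $(2M)^{-1}\mu(w_{0:m}\in\cdot\,)$. If $x_0>2^m$, then $w_0,\dots,w_m$ all lie in $A$. Therefore, for $t\geq2^m$,
\[
\P[Z_0>t,\ Z_{0:m}\in\cdot\,]=(2M)^{-1}\mu(x_0>t,\ x_{0:m}\in\cdot\,);
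\]
no other paths contribute, because both sides have total mass $t^{-\alpha}/(2M)$. For $y\in(0,\infty)^{m+1}$, split the complement of $[0,y]$ according to the last $j$ with $x_j>y_j$, as in \cite[Proposition 5.2]{RZ}. Stationarity and homogeneity give, for large $t$,
\[
\P[t^{-1}Z_{0:m}\notin[0,y]]=\P[Z_0>t]\;\mu(x_{0:m}\notin[0,y]).
\]
Thus $(Z_n)$ has tail measure $\mu$. From a past with $x_0>2$ the next past lies in $A$, so Lemma \ref{lem:code} applies with $z_0=2$. It gives a stationary chain with $K\in D(G)$ and $|X_n-Z_n|\le1$, and a bounded perturbation leaves the tail measure unchanged.
\end{proof}

For instance, with $G=\epsilon_0$, every tail measure that does not charge paths with two consecutive positive coordinates is attained.

\section{Regular Variation from the Kernel}

We now drop \eqref{eq:marg} and assume that $\bX$ is stationary. On the logarithmic scale, $K\in D(G)$ means that the chain is asymptotically homogeneous in space. For such chains Borovkov and Korshunov \cite{BoK} found the logarithmic asymptotics of the stationary tail without a rate of convergence. Precise asymptotics are obtained there and by Denisov, Korshunov and Wachtel \cite{DKW} under conditions on the rate. Dyszewski and Mika \cite{DM} treat the different regime in which the tail is inherited from regularly varying innovations.

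The closest precedents for this section are the results of Borkovec and Kl\"uppelberg \cite{BK} and Cline \cite{cline}, who derive regular variation for classes of ARCH-type recursions from the Drasin--Shea theorem \cite[Section 5.2]{BGT}. Our first result is of the same Mercerian type. Its proof passes to subsequential limits and solves a convolution equation, a method used for renewal measures by Korshunov \cite{korshunov}.

\subsection{A Criterion for the Stationary Tail}

Let
\[
\kappa(\delta,t)=\P\big[\delta X_0<X_1<X_0/\delta\;\big|\;X_1>t\big],\qquad 0<\delta<1,
\]
be the probability that a large value is preceded by one of the same order.

\begin{thm}\label{thm:mercer}
Let $\bX$ be stationary with $K\in D(G)$ and $G$ non-arithmetic. Then $\Fb\in\RV_{-\alpha}$ for some $\alpha\ge0$ if and only if $\Fb(t/2)=O(\Fb(t))$ and, for some constant $\kappa$,
\begin{equation}\label{eq:kappa}
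\lim_{\delta\downarrow0}\,\limsup_{t\to\infty}\,|\kappa(\delta,t)-\kappa|=0 .
\end{equation}
In this case $\kappa=\EP[\xi^\alpha;\,\xi>0]$.
\end{thm}

\begin{proof}
We may assume $\Fb(t/2)=O(\Fb(t))$, since regular variation implies it. Then $g_t(x)=\Fb(tx)/\Fb(t)$ stays bounded away from $0$ and $\infty$ for each $x>0$. By Helly's theorem, any sequence $t_n\to\infty$ has a subsequence along which $g_t$ converges to a non-increasing function $g:(0,\infty)\to(0,\infty)$ at its continuity points.

Suppose $\delta$ and $1/\delta$ are not atoms of $G$. We claim that along the subsequence,
\begin{equation}\label{eq:conv}
g_t(x)\,\kappa(\delta,tx)=\frac{\P[X_1>tx,\ \delta<X_1/X_0<1/\delta]}{\Fb(t)}\longrightarrow\EP[g(x/\xi);\ \delta<\xi<1/\delta]
\end{equation}
for all but countably many $x$, and for all $x$ if $g$ is continuous. Partition $(\delta,1/\delta)$ into finitely many intervals $I_i$, with endpoints $r_{i-1}<r_i$ that are not atoms of $G$. On $\{X_1/X_0\in I_i\}$, the event $\{X_1>tx\}$ contains $\{X_0>tx/r_{i-1}\}$ and is contained in $\{X_0>tx/r_i\}$. Since $K\in D(G)$,
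\[
\P[X_0>v,\ X_1/X_0\in I_i]=(G(I_i)+o(1))\,\Fb(v)\qquad(v\to\infty).
\]
So all limit points of the ratio in \eqref{eq:conv} lie between $\sum_iG(I_i)\,g((x/r_{i-1})+)$ and $\sum_iG(I_i)\,g((x/r_i)-)$. As the mesh tends to $0$, these sums tend to $\EP[g((x/\xi)\pm);\,\delta<\xi<1/\delta]$. The two values agree unless $x$ is the product of an atom of $G$ and a discontinuity point of $g$. This proves the claim.

If $\Fb\in\RV_{-\alpha}$, take $g(x)=x^{-\alpha}$ and $x=1$ in \eqref{eq:conv}. As $\kappa(\delta,t)$ is monotone in $\delta$, we get \eqref{eq:kappa} with $\kappa=\EP[\xi^\alpha;\xi>0]$.

Conversely, assume \eqref{eq:kappa}. Letting $\delta\downarrow0$ along a sequence in \eqref{eq:conv} gives
\[
\kappa\,g(x)=\EP[g(x/\xi);\ \xi>0]\quad\text{for almost every }x>0 .
\]
In particular $\kappa>0$. Apply Lemma \ref{lem:deny} to $y\mapsto g(e^y)$. By strict convexity, the equation $\EP[\xi^s;\xi>0]=\kappa$ has at most two real roots $s_1\le s_2$, and $g$ is almost everywhere a non-negative combination of $x^{-s_1}$ and $x^{-s_2}$. Being monotone, $g$ has this form everywhere. Hence the convergence $g_t\to g$ is locally uniform, $g(1)=1$, and
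\[
g(x)=\lambda x^{-s_1}+(1-\lambda)x^{-s_2}\quad\text{for some }\lambda\in[0,1].
\]
If $s_1=s_2$ we are done. Otherwise, the ratio $g(2x)/g(x)$ is strictly increasing in $x$ when $0<\lambda<1$, and is constantly $2^{-s_1}$ or $2^{-s_2}$ when $\lambda\in\{0,1\}$.

Put $r(t)=g_t(2)$, whose limit points lie in $[2^{-s_2},2^{-s_1}]$, and fix $c$ in the interior of this interval. For all sufficiently large $t$,
\[
r(t)\ge c\quad\Longrightarrow\quad r(ut)\ge c\ \text{ for all }u\in[2,4].
\]
Indeed, otherwise some limit $g$ would satisfy $g(2)/g(1)\ge c\ge g(2u)/g(u)$ for some $u\in[2,4]$, which we have just excluded. Every number in $[2,\infty)$ is a product of numbers in $[2,4]$. So either $r(t)\ge c$ for all large $t$, or $r(t)<c$ for all large $t$. As $c$ was arbitrary, $r(t)$ converges. Then $g(2x)/g(x)=\lim_t r(t)$ for every limit $g$ and every $x$. Thus $\lambda\in\{0,1\}$, with the same value for all limits, and $\Fb$ is regularly varying. Its index is non-positive because $\Fb$ is non-increasing.
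\end{proof}

\subsection{A Moment Condition}

The criterion can be verified from a bound on the upward jumps. For some $\beta>0$, suppose that
\begin{equation}\label{eq:mom}
\limsup_{x\to\infty}\EP_x(X_1/x)^\beta<\infty\qquad\text{and}\qquad\EP[X_1^\beta;\,X_0\le x]<\infty\ \text{ for all }x .
\end{equation}
This holds if $\sup_x\EP_x(X_1/(1+x))^\beta<\infty$. It does not imply the regularity condition; see Example \ref{ex:rec}.

\begin{thm}\label{thm:kernel}
Let $\bX$ be stationary with unbounded support, $K\in D(G)$ and $G$ non-arithmetic, and assume \eqref{eq:mom}. For $0<\alpha<\beta$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\EP\xi^\alpha=1$.
\item[(b)] $\Fb\in\RV_{-\alpha}$.
\item[(c)] For every $m$, vaguely on $\E_m$,
\[
\frac{\P[t^{-1}X_{0:m}\in\cdot\,]}{\Fb(t)}\longrightarrow\int\P[\,uT_{0:m}\in\cdot\,]\,\nu_\alpha(du).
\]
\end{enumerate}
\end{thm}

\begin{proof}
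Statement (c) implies (b), and (a) and (b) together imply (c) by Theorem \ref{thm:marg}. It remains to prove that (a) and (b) are equivalent. Fix $\gamma\in(\alpha,\beta)$. Below, $C$ denotes constants not depending on $r$, $t$ or $\delta$.

We first show that either (a) or (b) implies
\begin{equation}\label{eq:lower}
\Fb(t)\le Cr^\gamma\,\Fb(rt),\qquad r,t\ge1 .
\end{equation}
Under (b) this is Potter's bound. Under (a), take $s\in(\alpha,\gamma)$. As $\xi$ is not constant, $\EP\xi^s>1$ and $\EP T_n^s\to\infty$. Hence $\P[T_n>v]>v^{-\gamma}$ for some $n$ and $v>1$, since otherwise $\EP T_n^s\le1+s/(\gamma-s)$ for all $n$. By \cite[Theorem 3.1(a)]{RZ}, the law of $x^{-1}X_{1:n}$ under $\P_x$ converges vaguely to that of $T_{1:n}$ on $(0,\infty]^{n-1}\times[0,\infty]$. Therefore $\P_x[X_n>vx]\ge v^{-\gamma}$ for all large $x$. Stationarity gives $\Fb(vt)\ge v^{-\gamma}\Fb(t)$ for large $t$. Iteration, with the monotonicity and positivity of $\Fb$, yields \eqref{eq:lower}.

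From \eqref{eq:mom} and \eqref{eq:lower}, for $t\ge1$,
\begin{equation}\label{eq:trunc}
\EP[X_1^\beta;\,X_0\le t]\le C+C\int_1^tu^{\beta-1}\Fb(u)\,du\le Ct^\beta\,\Fb(t).
\end{equation}
Here we used $\Fb(u)\le C(t/u)^\gamma\Fb(t)$ and $1\le Ct^\gamma\Fb(t)$. By Markov's inequality, for $0<\delta<1$ and $t\ge1/\delta$,
\begin{equation}\label{eq:inflow}
\P[X_0\le\delta t,\ X_1>t]\le C\delta^\beta\,\Fb(\delta t)\le C\delta^{\beta-\gamma}\,\Fb(t).
\end{equation}
Under (b), this shows that every limit point $\nu$ of $\nu^{(t)}$ has $\nu(x_0=0,\,x_1>1)=0$. By \eqref{eq:entry} this mass is $1-\theta$, so (a) holds.

Now assume (a), and take $s\in(0,\alpha)$, so that $\EP\xi^s<1$. By \eqref{eq:mom} and uniform integrability, $\EP_x(X_1/x)^s\to\EP\xi^s$. So there are $\rho<1$ and $x_*\ge1$ with $\EP_xX_1^s\le\rho x^s$ for $x>x_*$. For $L>0$, stationarity and Jensen's inequality give
\[
\EP\big[(X_0^s\wedge L)-(\rho X_0^s\wedge L)\big]\le\EP[X_1^s;\,X_0\le x_*]<\infty .
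\]
Letting $L\to\infty$, Fatou's lemma shows that $\EP X_0^s<\infty$. Put $M(t)=\EP[X_0^s;\,X_0>t]$. For $t\ge x_*$, by \eqref{eq:trunc},
\[
M(t)=\EP[X_1^s;\,X_1>t]\le\rho M(t)+t^{s-\beta}\,\EP[X_1^\beta;\,X_0\le t]\le\rho M(t)+Ct^s\,\Fb(t).
\]
Hence $M(t)\le Ct^s\Fb(t)$, and
\begin{equation}\label{eq:upper}
\Fb(rt)\le Cr^{-s}\,\Fb(t),\qquad r\ge1,\ t\ge x_* .
\end{equation}
If $X_1>t$ and the inequalities $\delta^2X_0<X_1<X_0/\delta^2$ do not both hold, then $X_0\le\delta t$, or $X_0>t/\delta$, or $X_1>t/\delta$. By \eqref{eq:inflow} and \eqref{eq:upper},
\[
\limsup_{t\to\infty}\big(1-\kappa(\delta^2,t)\big)\le C(\delta^{\beta-\gamma}+\delta^s).
\]
So Theorem \ref{thm:mercer} applies with $\kappa=1$. It gives $\Fb\in\RV_{-\alpha'}$ with $\EP[\xi^{\alpha'};\xi>0]=1$. By \eqref{eq:upper} we have $\alpha'>0$, and therefore $\alpha'=\alpha$.
\end{proof}

\begin{rmk}
The conclusion cannot be strengthened to $\Fb(t)\sim ct^{-\alpha}$. Suppose $\EP\xi^\alpha=1$ and $\EP\xi^\beta<\infty$, and let $(Y_n)$ be the stationary solution of $Y_{n+1}=\xi_{n+1}Y_n\vee1$. For any homeomorphism $h\in\RV_1$ of $[0,\infty)$, the chain $h(Y_n)$ has a kernel in $D(G)$. By Potter's bounds it satisfies \eqref{eq:mom} with any exponent below $\beta$. Varying $h$ produces every tail in $\RV_{-\alpha}$, up to asymptotic equivalence. If instead $G$ is arithmetic, $\log Y_n$ lives on a lattice, so that assumption cannot be removed either.
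\end{rmk}

\subsection{Sharpness of the Moment Condition}

Goldie's theory needs only a logarithmic factor beyond the moment of order $\alpha$. In the absence of a rate, the extra power in \eqref{eq:mom} is unavoidable.

\begin{thm}\label{thm:sharp}
Let $G$ be non-arithmetic with $\EP\xi^\alpha=1$ for some $\alpha>0$. Let $\Psi:[1,\infty)\to[0,1]$ be non-increasing with $\Psi(r)\ge\P[\xi>r]$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every stationary chain with unbounded support, $K\in D(G)$ and
\[
\sup_{x\ge0}\P_x[X_1>r(1+x)]=O(\Psi(r))\qquad(r\to\infty)
\]
has a regularly varying marginal tail.
\item[(b)] $\Psi(r)=O(r^{-\beta})$ for some $\beta>\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
Under (b), condition \eqref{eq:mom} holds with any exponent in $(\alpha,\beta)$, and Theorem \ref{thm:kernel} gives (a).

Suppose (b) fails. For $k\ge0$ put $s_k=\alpha(2k+1)/(2k+2)$ and $C_k=(1-\EP\xi^{s_k})^{-1}$. Markov's inequality gives
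\begin{equation}\label{eq:green}
\sum_{n\ge0}\P[T_n\ge y]\le C_k\,y^{-s_k},\qquad y>0 .
\end{equation}
Start from $t_0=u_0=b_0=1$. For $k\ge1$ we choose $t_k\ge2t_{k-1}$, and set
\[
u_k=u_{k-1}(t_k/t_{k-1})^{1+1/k},\qquad b_k=u_k^{-s_k},
\]
in such a way that
\begin{equation}\label{eq:choice}
b_k\le2^{-k}\Psi(t_k),\qquad b_ku_k^{s_0}\le\tfrac12b_{k-1}u_{k-1}^{s_0},\qquad C_{k+1}(u_{k-1}/u_k)^{s_{k+1}}\le b_k .
\end{equation}
The last two inequalities hold for all large $t_k$, because $s_0<s_k<s_{k+1}$. The first holds for an unbounded set of $t_k$, because $(1+1/k)s_k>\alpha$ and (b) fails.

Let $B,B_1,B_2,\dots$ be iid and independent of the multipliers, with $\P[B=u_k]=b_k$ for $k\ge1$ and the remaining mass at $0$. Then $\EP B^{s_0}<\infty$ and $\EP\xi^{s_0}<1$, so $T_nB_{n+1}\to0$ almost surely. The law of $Y=\max_{n\ge0}T_nB_{n+1}$ is stationary for the recursion $Y_{n+1}=\xi_{n+1}Y_n\vee B_{n+1}$. Use \eqref{eq:green} with exponent $s_{k+1}$ for the atoms of $B$ below $u_k$, and with exponent $s_0$ for the others. By \eqref{eq:choice},
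\[
\P[Y\ge u_k]\le C_{k+1}(u_{k-1}/u_k)^{s_{k+1}}+C_0\sum_{j\ge k}b_j(u_j/u_k)^{s_0}\le(1+2C_0)b_k .
\]
On the other hand, $\P[Y=u_k]\ge b_k\P[\xi Y\le u_k]\ge b_k/2$ for large $k$.

Define a homeomorphism $h$ of $[0,\infty)$ by $h^{-1}(x)=x$ on $[0,1]$ and $h^{-1}(x)=u_{k-1}(x/t_{k-1})^{1+1/k}$ on $[t_{k-1},t_k]$. Then $h\in\RV_1$, $h(y)/y$ is non-increasing, and $h(u_k)=t_k$. The stationary chain $X_n=h(Y_n)$ moves from $x$ to $h(\xi h^{-1}(x))\vee h(B)$. Divided by $x$, this tends to $\xi$ almost surely, so $K\in D(G)$. Also $h(\xi h^{-1}(x))\le x(1\vee\xi)$, so for $r\ge1$,
\[
\P_x[X_1>r(1+x)]\le\P[\xi>r]+\sum_{k:\,t_k>r}b_k\le2\Psi(r).
\]
However, $\P[X_0=t_k]/\P[X_0\ge t_k]$ is bounded away from $0$. This is impossible for a regularly varying tail, so (a) fails.
\end{proof}

\section{Examples}

Our first example completes the proof of Corollary \ref{cor:stat}. It stores a large state in its reciprocal, a device that also drives \cite[Example 6.2]{RZ}. Here the probability of storing it oscillates with the level.

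\begin{ex}\label{ex:osc}
Let $p>0$ and $\theta<1$, and take $\omega,\Omega$ as in \eqref{eq:omega} with $\omega_0=\frac12\wedge(1-\theta)$. On $(1,\infty)$ define
\[
\lambda(dy)=\big(1-\EP[\xi^\alpha;\,\xi<y]-p\,\omega(y)\big)\,\nu_\alpha(dy),
\]
a non-negative measure of total mass $|\lambda|<1$. From $x>1$, draw $\xi$. Move to $x\xi$ if $x\xi>1$. If $\xi=0$, move to $1/x$ with probability $\omega(x)$. In all other cases move to $0$. From $x\in(0,1)$ move to $1/x$, and from $1$ move to $0$. From $0$, jump according to $\lambda+(1-|\lambda|)\epsilon_0$.

For $x>1$ the next state is within distance $1$ of $x\xi$, so $K\in D(G)$. Moreover $K^2(x,\{0\})\ge\frac p2(1-|\lambda|)$ for all $x$, so the chain is uniformly ergodic.

Let $\sigma$ be the sum of $\epsilon_0$, the restriction of $\nu_\alpha$ to $(1,\infty)$, and the image of $p\,\omega(x)\ind{x>1}\nu_\alpha(dx)$ under $x\mapsto1/x$. One step sends mass $\EP[\xi^\alpha;\xi<y]\nu_\alpha(dy)$ into $dy\subset(1,\infty)$ from $(1,\infty)$, mass $p\,\omega(y)\nu_\alpha(dy)$ from $(0,1)$, and mass $\lambda(dy)$ from $0$. These add up to $\nu_\alpha(dy)$. Invariance on $(0,1]$ is immediate, and at $0$ it follows from conservation of mass. So the stationary law is proportional to $\sigma$, and $\Fb(t)$ is a constant multiple of $t^{-\alpha}$ for $t\ge1$. Splitting according to whether $X_1>1$, $0<X_1<1$ or $X_1=0$, we find
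\[
\P[X_2>t\mid X_0>t]=\EP(1\wedge T_2^\alpha)+p\,\Omega(t)+o(1).
\]
This has no limit, so $X_{0:2}$ is not jointly regularly varying.
\end{ex}

The second example meets none of the three conditions under which \cite{RZ} treats the complete chain, and its kernel may converge arbitrarily slowly.

\begin{ex}\label{ex:rec}
Let $G$ be non-arithmetic with $p>0$, $\EP\xi^\alpha=1$, and $\EP\xi^\beta<\infty$ for some $\beta>\alpha>0$. Let $q$ be a positive continuous function on $[0,\infty)$ with $q(x)\to1$ as $x\to\infty$, and let $(B_n)$ be iid lognormal, independent of $(\xi_n)$. Consider
\[
X_{n+1}=q(X_n)\,\xi_{n+1}X_n+B_{n+1}+X_n^{-1}\ind{X_n>0}.
\]
Then $K\in D(G)$ and $K(t,\{0\})=0<p$. The regularity condition fails, since the chain jumps from $t^{-2}$ to above $t^2$.

The chain is Feller on $(0,\infty)$. For $0<s<1\wedge\alpha$, the function $V(x)=x^s+2x^{-s}$ has compact sublevel sets and satisfies $KV\le\rho V+b$ for some $\rho<1$ and $b<\infty$. So a stationary law exists \cite[Chapter 12]{MT}. Since $X_1\ge B_1$, any such law has unbounded support and a finite moment of order $-\beta$, which gives \eqref{eq:mom}. By Theorem \ref{thm:kernel}, the stationary chain is jointly regularly varying with index $\alpha$ and tail chain $\bT$.
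\end{ex}

\section{Concluding Remarks}

For stationary chains, the equation $\EP\xi^\alpha=1$ does two things. It leaves no tail mass for returns from non-extreme states, which makes the regularity condition unnecessary. Together with a moment bound and non-arithmeticity, it also forces the marginal tail to vary regularly. When $G(\{0\})>0$ and $\EP\xi^\alpha<1$, the kernel limit and the marginal law determine neither the existence nor the form of a joint limit.

We have treated only chains on $[0,\infty)$ and finite time horizons. In particular, we do not prove an analogue of Theorem \ref{thm:kernel} in $\R^d$. That would require a description of the positive invariant measures of a multidimensional tail kernel in place of Lemma \ref{lem:deny}.

\section{Appendix: Technical Lemmas}\label{sec:lem}

The first lemma replaces transitions from an extreme state by their limit, whatever the earlier path. It is a uniform version of the continuous mapping arguments in \cite{RZ,segers07}.

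\begin{lem}\label{lem:step}
Suppose $\P_t[t^{-1}X_{1:r}\in\cdot\,]\wc L$ on $[0,\infty]^r$. Let $0<\eta<1$, and let $f$ be continuous on $[0,\infty]^{j+r+1}$ and vanish unless $x_j\in[\eta,1/\eta]$. Put $f^*(x_{0:j})=\int f(x_{0:j},x_jy)\,L(dy)$ for $x_j\in[\eta,1/\eta]$, and $f^*=0$ elsewhere. Then $f^*$ is continuous, and there is a function $\varepsilon(t)\to0$ such that, for every initial distribution,
\[
\big|\EP f(t^{-1}X_{0:j+r})-\EP f^*(t^{-1}X_{0:j})\big|\le\varepsilon(t)\,\P[X_j\ge\eta t].
\]
\end{lem}

\begin{proof}
The map $(x_{0:j},y)\mapsto f(x_{0:j},x_jy)$ is uniformly continuous on the compact set $[0,\infty]^j\times[\eta,1/\eta]\times[0,\infty]^r$, and vanishes when $x_j\in\{\eta,1/\eta\}$. So $f^*$ is continuous, and the sections $y\mapsto f(x_{0:j},x_jy)$ form a bounded equicontinuous family. Weak convergence is uniform over such a family. Given $X_{0:j}=tx_{0:j}$, the conditional expectation of $f(t^{-1}X_{0:j+r})$ is the integral of the corresponding section against the law of $v^{-1}X_{1:r}$ under $\P_v$, where $v=tx_j\ge\eta t$. The bound follows.
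\end{proof}

The next lemma makes a function of a Markov chain Markov, by recording the hidden state in its fractional part.

\begin{lem}\label{lem:code}
Let $(W_n)$ be a homogeneous Markov chain with kernel $Q$ on a standard Borel space $S$, and let $z:S\to[0,\infty)$ be measurable. Suppose that, for some $z_0$ and every $w$ with $z(w)>z_0$, the image of $Q(w,\cdot)$ under $z$ is the law of $z(w)\xi$. Then there is a measurable $e:S\to[0,\infty)$ with $|e-z|\le1$ such that $X_n=e(W_n)$ is a homogeneous Markov chain with a kernel $K\in D(G)$.
\end{lem}

\begin{proof}
Take a Borel injection $\iota:S\to[0,1)$ and put $e=\lfloor z\rfloor+\iota$. Then $e$ is injective, so $e(S)$ is Borel and $e^{-1}$ is measurable on it, by the Lusin--Souslin theorem \cite[Section 15.A]{kechris}. Define $K(e(w),\cdot)=Q(w,e^{-1}(\cdot))$, and let $K(x,\cdot)$ be the law of $x\xi$ for $x\notin e(S)$. Then $e(W_n)$ is Markov with kernel $K$. From any $x>z_0+1$, the next state can be coupled to lie within $1+\xi$ of $x\xi$. Hence $K\in D(G)$.
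\end{proof}

Finally, we quote the following case of Deny's theorem \cite{deny}; see also \cite{LR}.

\begin{lem}\label{lem:deny}
Let $\sigma$ be a finite measure on $\R$ which is not concentrated on $d\Z$ for any $d>0$. Suppose $\varphi\ge0$ is locally integrable and $\varphi(y)=\int\varphi(y-z)\,\sigma(dz)$ for almost every $y$. Then $\varphi$ is almost everywhere a non-negative linear combination of the functions $e^{-sy}$, where $s$ ranges over the real solutions of $\int e^{sz}\sigma(dz)=1$.
\end{lem}

\end{document}
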